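\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{ques}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\wsat}{wsat}
\DeclareMathOperator{\vspan}{span}

\title{A Short Proof of the Extremal Bound for\\ Bootstrap Percolation in the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In \emph{$r$-neighbour bootstrap percolation}, some vertices of a graph are infected at the outset, and the infection passes to any vertex with $r$ or more infected neighbours. The initial set \emph{percolates} if the infection reaches the whole graph.

Morrison and Noel settled a conjecture of Balogh and Bollob\'as by showing that a percolating set in the $d$-dimensional hypercube has at least $\sum_{k<r}(1-k/r)\binom{d}{k}$ elements. We give a proof in a few lines, by restricting the classical edge count to a basis chosen greedily from explicit $0$--$1$ vectors. It needs no auxiliary process on edges, no polynomials and no vectors in general position. The same argument yields a closed formula for the weak saturation number of every star in every rectangular grid and, more generally, in the graph of any intersection-closed family of sets.
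\end{abstract}

\section{Introduction}

Let $G$ be a finite graph and let $r$ be a positive integer. Starting from a set $A_0\subseteq V(G)$ of ``infected'' vertices, the \emph{$r$-neighbour bootstrap percolation process} forms $A_j$, for $j\geq1$, by adding to $A_{j-1}$ all vertices with at least $r$ neighbours in $A_{j-1}$. If $A_j=V(G)$ for some $j$, then $A_0$ is said to \emph{percolate}. The model goes back to work of Chalupa, Leath and Reich~\cite{CLR} on magnetic systems.

Write $m(G,r)$ for the size of a smallest percolating set. We are concerned with the \emph{hypercube} $Q_d$, whose vertices we take to be the subsets of $[d]:=\{1,\dots,d\}$, two sets being adjacent when their symmetric difference is a single element. Balogh and Bollob\'as (see~\cite{BB,BBM,BBMR}) conjectured that, for fixed $r\geq3$ and $d\to\infty$,
\begin{equation}\label{conj}
m(Q_d,r)=\frac{1+o(1)}{r}\binom{d}{r-1}.
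\end{equation}
The difficulty lies in the lower bound, which was proved by Morrison and Noel~\cite{MN}. To state their main theorem, define
\[w(r,d):=\sum_{k=0}^{r-1}(r-k)\binom{d}{k}.\]

\begin{thm}[Morrison and Noel~{\cite[Theorem~1.3]{MN}}]\label{main}
If $d\geq r\geq1$, then
\[m(Q_d,r)\geq\frac{w(r,d)}{r}=2^{r-1}+\sum_{j=1}^{r-1}\binom{d-j-1}{r-j}\frac{j2^{j-1}}{r}.\]
\end{thm}

The last expression, in which $\binom{a}{b}=0$ for $a<b$, is the one used in~\cite{MN}. Its equality with $w(r,d)/r$ comes from Pascal's formula and is checked in the appendix. After rounding up, the bound is attained for $r=3$ and all $d\geq 3$~\cite{MN}, and Noel~\cite{Noel} recently showed that it is attained for $r=4$ and infinitely many $d$. The purpose of this paper is to give a simpler proof of Theorem~\ref{main}.

Both of the earlier proofs that we know of pass through weak saturation, a notion due to Bollob\'as~\cite{Bol}. Let $S_{r+1}$ be the star with $r+1$ edges. A spanning subgraph $F$ of $G$ is \emph{weakly $(G,S_{r+1})$-saturated} if $G$ can be built from $F$ by inserting single edges, each of which lies in a copy of $S_{r+1}$ as soon as it is inserted. The least number of edges in such an $F$ is denoted by $\wsat(G,S_{r+1})$, and it is at most $r\cdot m(G,r)$.

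Morrison and Noel bound this number from below by assigning vectors to the edges of $Q_d$. The vectors are constructed recursively so as to satisfy, at every vertex, the relations given by a subspace in general position. The simplest previous proof known to us is that of Hambardzumyan, Hatami and Qian~\cite{HHQ}. They colour the edges properly with real numbers and place a polynomial of degree less than $r$ at every vertex, in such a way that the two polynomials on each edge agree at its colour. Counting roots shows that $\wsat(G,S_{r+1})$ is at least the dimension of the space of these assignments, and many independent assignments are then constructed, one Cartesian factor at a time. Their method has since been developed for Hamming graphs~\cite{BMT,MMT}, where it gives an explicit formula, and for other families~\cite{MO}.

Our proof works directly with the order in which the vertices are infected. It replaces the construction of a large space of compatible assignments by a greedy choice of basis, and it does not use general position or root counting in any form. Indeed, it is valid word for word over the field with two elements.

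Although weak saturation is no longer needed for Theorem~\ref{main}, one more observation allows us to compute it exactly. We write $t_+:=\max\{t,0\}$.

\begin{thm}\label{closed}
Let $\mathcal F$ be a family of subsets of $[n]$ such that $u\cap v\in\mathcal F$ for all $u,v\in\mathcal F$, and let $G$ be the subgraph of $Q_n$ induced by $\mathcal F$. For $v\in\mathcal F$, let $\ell(v)$ be the number of $i\in v$ such that $v\setminus\{i\}\in\mathcal F$. Then, for every integer $r\geq0$,
\begin{equation}\label{formula}
\wsat(G,S_{r+1})=\sum_{v\in V(G)}\bigl(r-\ell(v)\bigr)_+-\sum_{v\in V(G)}\bigl(r-\deg_G(v)\bigr)_+.
\end{equation}
\end{thm}

This covers all rectangular grids.

\begin{thm}\label{grid}
Let $a_1,\dots,a_d\geq2$ and let $G$ be the grid $\prod_{i=1}^d[a_i]$. Then \eqref{formula} holds for every $r\geq0$, where $\ell(v)$ is the number of coordinates of $v$ which exceed $1$. In particular, if $d\geq r$, then $\wsat(Q_d,S_{r+1})=w(r,d)$ and
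\[\wsat(G,S_{r+1})=\sum_{\substack{S\subseteq[d]\\|S|<r}}w(r-|S|,d-|S|)\prod_{i\in S}(a_i-2).\]
\end{thm}

The two formulae for $d\geq r$ are Theorems~1.6 and~1.7 of~\cite{MN}. For general $r$, the weak saturation number of a grid is described in~\cite{MN,HHQ} by a recurrence, and it is remarked in~\cite{HHQ} that the existence of a closed form is unclear.

Section~\ref{prelim} recalls the edge count on which the argument is based. Theorem~\ref{main} is proved in Section~\ref{cubeSec}. Section~\ref{gridSec} adapts the proof to intersection-closed families and grids, and Section~\ref{upperSec} supplies the matching constructions. We end with some remarks and a question in Section~\ref{concl}.

\section{Preliminaries}\label{prelim}

\begin{defn}
Given a linear ordering $\prec$ of $V(G)$, the \emph{back degree} $b(v)$ of a vertex $v$ is the number of neighbours $x$ of $v$ with $x\prec v$.
\end{defn}

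Suppose that $A_0$ percolates, and order the vertices by time of infection, breaking ties arbitrarily. Every vertex outside $A_0$ has back degree at least $r$, and so
\begin{equation}\label{count}
r\bigl(|B|-|A_0|\bigr)\leq\sum_{v\in B}b(v)\qquad\text{for every }B\subseteq V(G).
\end{equation}
For $B=V(G)$ the right side is $|E(G)|$, and \eqref{count} is the folklore ``perimeter argument''; see, for example, Huang and Lee~\cite[Section~2]{HL}. In $Q_d$ this choice gives nothing once $d\geq2r$. Our whole task is to choose $B$ better.

To do so, we attach a vector to each vertex and follow the span of the infected vertices. Following a span is a familiar idea from Kalai~\cite{Kalai} and from Balogh, Bollob\'as, Morris and Riordan~\cite{BBMR}. Our vectors are also standard: they are the rows of an inclusion matrix, as used by Frankl and Pach~\cite{FP}, for instance. In~\cite{BBMR,Kalai,MN}, however, the vectors are designed so that an infection never enlarges the span. We allow the span to grow, and we take $B$ to be the set of vertices at which it does.

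\section{The Hypercube Case}\label{cubeSec}

Theorem~\ref{main} is a consequence of the next lemma. We give the deduction first.

\begin{lem}\label{key}
For every ordering of $V(Q_d)$ and every $U\subseteq V(Q_d)$, there is a set $B\subseteq V(Q_d)$ such that
\[|B|=|U|\qquad\text{and}\qquad\sum_{v\in B}b(v)\leq\sum_{u\in U}|u|.\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $A_0$ percolate, order the vertices by time of infection and let $U:=\{u\subseteq[d]:|u|<r\}$. By \eqref{count} and Lemma~\ref{key}, we have $r(|U|-|A_0|)\leq\sum_{u\in U}|u|$. That is,
\[r|A_0|\geq\sum_{u\in U}(r-|u|)=w(r,d).\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
For each vertex $v$, define $f_v\in\mathbb R^U$ by $f_v(u):=1$ if $u\subseteq v$ and $f_v(u):=0$ otherwise. These vectors span $\mathbb R^U$ because, when $U$ is listed by size, those with $v\in U$ form a triangular matrix with ones on the diagonal. Let
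\[W_v:=\vspan\{f_x:x\prec v\}\qquad\text{and}\qquad B:=\{v:f_v\notin W_v\}.\]
Then $\{f_v:v\in B\}$ is a basis of $\mathbb R^U$, and so $|B|=|U|$.

Fix $i\in[d]$, write $v^i:=v\mathbin{\triangle}\{i\}$ and let $B_i:=\{v\in B:v^i\prec v\}$. The differences $f_v-f_{v^i}$ for $v\in B_i$ are linearly independent, since the one indexed by $v$ lies outside $W_v$ while all earlier ones lie inside $W_v$. They all vanish at every coordinate $u$ with $i\notin u$, since such a set $u$ is contained in $v$ if and only if it is contained in $v^i$. Hence
\begin{equation}\label{direction}
|B_i|\leq|\{u\in U:i\in u\}|.
\end{equation}
Summing over $i\in[d]$ counts each $v\in B$ exactly $b(v)$ times on the left and each $u\in U$ exactly $|u|$ times on the right.
\end{proof}

This completes the proof of the lower bound on $m(Q_d,r)$.

\section{General Grids}\label{gridSec}

We now turn to weak saturation. For a graph $G$ and an integer $r\geq0$, put $c(v):=\min\{r,\deg_G(v)\}$. Define the \emph{cost} of an ordering of $V(G)$ to be
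\begin{equation}\label{cost}
\sum_{v\in V(G)}\bigl(c(v)-b(v)\bigr)_+=\sum_{v\in V(G)}\bigl(r-b(v)\bigr)_+-\sum_{v\in V(G)}\bigl(r-\deg_G(v)\bigr)_+.
\end{equation}
The two sides agree term by term. This is clear if $\deg_G(v)\geq r$, and otherwise $v$ contributes $\deg_G(v)-b(v)$ to each side.

We use two lemmas. The first is a routine translation from edges to orderings and takes the place of \eqref{count}. The second extends Lemma~\ref{key}.

\begin{lem}\label{order}
If $G$ is any graph and $F$ is weakly $(G,S_{r+1})$-saturated, then some ordering of $V(G)$ has cost at most $|E(F)|$.
\end{lem}

\begin{lem}\label{keyGeneral}
Let $\mathcal F$, $G$ and $\ell$ be as in Theorem~\ref{closed}. For every ordering of $V(G)$ and every $U\subseteq V(G)$, there is a set $B\subseteq V(G)$ such that
\[|B|=|U|\qquad\text{and}\qquad\sum_{v\in B}b(v)\leq\sum_{u\in U}\ell(u).\]
\end{lem}

\begin{proof}[Proof of the lower bound in Theorem~\ref{closed}]
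Let $F$ be weakly $(G,S_{r+1})$-saturated and take the ordering given by Lemma~\ref{order}. Applying Lemma~\ref{keyGeneral} with $U:=\{u\in\mathcal F:\ell(u)<r\}$, we obtain
\[\sum_{v\in V(G)}\bigl(r-b(v)\bigr)_+\geq\sum_{v\in B}\bigl(r-b(v)\bigr)\geq\sum_{u\in U}\bigl(r-\ell(u)\bigr)=\sum_{v\in V(G)}\bigl(r-\ell(v)\bigr)_+.\]
By \eqref{cost}, the cost of the ordering is at least the right side of \eqref{formula}. Hence so is $|E(F)|$.
\end{proof}

The upper bound in Theorem~\ref{closed} is proved in the next section.

\begin{proof}[Proof of Theorem~\ref{grid}]
Represent a vertex $v$ of the grid by the set
\[\{(i,j):i\in[d],\ 2\leq j\leq v_i\}.\]
The sets representing $u$ and $v$ have a symmetric difference of size $\sum_i|u_i-v_i|$, and their intersection represents the coordinatewise minimum of $u$ and $v$. So the grid is the graph of an intersection-closed family. The elements whose removal from the set representing $v$ gives another member of the family are the pairs $(i,v_i)$ with $v_i>1$. The first assertion now follows from Theorem~\ref{closed}.

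If $d\geq r$, then all degrees are at least $r$ and the second sum in \eqref{formula} is zero. Given $S\subseteq[d]$ and $k\geq0$, there are $\binom{d-|S|}{k}\prod_{i\in S}(a_i-2)$ vertices $v$ such that $\{i:v_i\geq3\}=S$ and exactly $k$ coordinates of $v$ equal $2$. Each contributes $(r-|S|-k)_+$ to the first sum. Summing over $k$ and $S$ gives the displayed formula, and the hypercube is the case $a_1=\dots=a_d=2$.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{order}]
Let $F=F_0\subset F_1\subset\dots\subset F_m=G$, where the single edge inserted at step $s$ lies in a copy of $S_{r+1}$ in $F_s$. Let $t(v)$ be the least $s$ such that $\deg_{F_s}(v)\geq c(v)$, and order the vertices so that $t$ is non-decreasing.

The edge inserted at step $s$ has an endpoint $z$, the centre of the star, with $\deg_{F_{s-1}}(z)\geq r$ and hence $t(z)<s$. So, if $v\prec x$, then an edge $vx$ which is missing from $F$ is inserted strictly after step $t(v)$. Now $F_{t(v)}$ has at least $c(v)$ edges at $v$. At most $b(v)$ of them lead to earlier vertices, and we have just seen that the others belong to $F$. Thus $v$ is the earlier endpoint of at least $(c(v)-b(v))_+$ edges of $F$. Summing over $v$ proves the lemma.
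\end{proof}

\begin{proof}[Proof of Lemma~\ref{keyGeneral}]
Define $f_v$, $W_v$ and $B$ as in the proof of Lemma~\ref{key}, using only vertices in $\mathcal F$. For $i\in[n]$, let $B_i$ be the set of $v\in B$ such that $v^i\in\mathcal F$ and $v^i\prec v$. Exactly as before, $|B|=|U|$ and the vectors $f_v-f_{v^i}$ for $v\in B_i$ are linearly independent.

Suppose that one of these vectors is non-zero at $u\in U$, and let $x$ be the smaller of the sets $v$ and $v^i$. Then $u\subseteq x\cup\{i\}$ and $u\not\subseteq x$. It follows that $i\in u$ and $u\setminus\{i\}=u\cap x\in\mathcal F$. Therefore
\[|B_i|\leq|\{u\in U:i\in u\text{ and }u\setminus\{i\}\in\mathcal F\}|,\]
and we sum over $i\in[n]$.
\end{proof}

\section{Upper Bound Constructions}\label{upperSec}

\begin{proof}[Proof of the upper bound in Theorem~\ref{closed}]
Order $\mathcal F$ by size, so that $b(v)=\ell(v)$ for every $v$. Each $v$ has $\deg_G(v)-b(v)\geq(c(v)-b(v))_+$ later neighbours. Form $F$ by joining each $v$ to exactly $(c(v)-b(v))_+$ of them. By \eqref{cost}, the number of edges of $F$ is the right side of \eqref{formula}.

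Visit the vertices in order and, at each visit, insert all missing edges at the current vertex $v$. When we arrive at $v$, its $b(v)$ edges to earlier vertices are present, and so at least $c(v)$ of its edges are present in total. Either no edge at $v$ is missing, or at least $r$ are present and every insertion creates a copy of $S_{r+1}$ centred at $v$. Hence $F$ is weakly $(G,S_{r+1})$-saturated.
\end{proof}

We also recall the known construction (see~\cite{BBM}) which, together with Theorem~\ref{main}, gives \eqref{conj}. R\"odl~\cite{Rodl} proved that, for fixed $r$ and $d\to\infty$, there is a family of $\frac{1+o(1)}{r}\binom{d}{r-1}$ subsets of $[d]$ of size $r$ such that every subset of size $r-1$ lies in one of them. Infect this family and the $O(d^{r-2})$ sets of size at most $r-2$. Every set of size $r-1$ then has $r-1$ infected neighbours below it and at least one above it, and so it becomes infected. The larger sets follow in order of size, since each has at least $r$ neighbours below it.

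\section{Concluding Remarks}\label{concl}

Inequality \eqref{direction} holds for each direction separately, so the directions may be weighted. Let $\lambda_1,\dots,\lambda_d\geq0$ be real numbers, write $\lambda(u):=\sum_{i\in u}\lambda_i$, and let a vertex $v$ of $Q_d$ become infected once $\lambda(\{i:v^i\text{ is infected}\})\geq1$. If $A_0$ percolates, then taking $U:=\{u:\lambda(u)<1\}$ gives $|U|-|A_0|\leq\sum_i\lambda_i|B_i|\leq\sum_{u\in U}\lambda(u)$. Hence
\[|A_0|\geq\sum_{u\subseteq[d]}\bigl(1-\lambda(u)\bigr)_+.\]
Theorem~\ref{main} is the case $\lambda_1=\dots=\lambda_d=1/r$.

The polynomial method also determines $\wsat(G,S_{r+1})$ for all tori~\cite{HHQ} and Hamming graphs~\cite{MMT}. We have not recovered those results, and we add nothing to the exact constructions for $r=3$ and $r=4$ in~\cite{MN,Noel}.

Finally, the statement of Lemma~\ref{key} makes no mention of vectors, which suggests the following.

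\begin{ques}
Can a set $B$ as in Lemma~\ref{key} be found by a purely combinatorial argument, such as a sequence of compressions?
\end{ques}

\appendix

\section*{Appendix: The Two Forms of the Bound}

For $d\geq r\geq0$, let
\[w'(r,d):=r2^{r-1}+\sum_{j=1}^{r-1}\binom{d-j-1}{r-j}j2^{j-1}\]
be the expression used in~\cite{MN}. We check that $w'(r,d)=w(r,d)$. Both are $0$ when $r=0$, and both are $d2^{d-1}$ when $r=d$. For $d>r\geq1$, Pascal's formula gives
\begin{align*}
w(r,d)-w(r,d-1)&=\sum_{k=1}^{r-1}(r-k)\binom{d-1}{k-1}=w(r-1,d-1),\\
w'(r,d)-w'(r,d-1)&=\sum_{j=1}^{r-1}\binom{d-j-2}{r-j-1}j2^{j-1}=w'(r-1,d-1).
\end{align*}
In the second line, for $r\geq2$, the term $j=r-1$ supplies the leading term $(r-1)2^{r-2}$ of $w'(r-1,d-1)$. The two functions have the same boundary values and the same recurrence, so they are equal.

\end{document}
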